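\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.55cm,right=2.55cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\ve}{\varepsilon}
\newcommand{\can}{\mathrm{can}}
\newcommand{\srf}{\omega_{\mathrm{SRF}}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Quantitative convergence of cscK metrics near the canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler $n$-fold with semiample canonical class $K$. We prove that, for small $\ve$, every K\"ahler class $\alpha$ such that $\|\alpha-K\|\le\ve$ and $\alpha-(1-\ve)K$ is pseudoeffective contains a unique cscK metric. These metrics satisfy a uniform relative volume comparison with the optimal exponent $2n$, and the map to the canonical model distorts their distances by at most $C\ve^a$. Along a ray $K+t\gamma$ they converge smoothly away from the singular fibres, again at a power rate. If $K$ is big, all K\"ahler classes near $K$ are covered. In general, both existence and convergence can fail without the pseudoeffectivity condition.
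\end{abstract}

\maketitle

\section{Introduction}

The theorem of Chen--Cheng \cite{CC} produces a constant scalar curvature K\"ahler (cscK) metric in every K\"ahler class whose Mabuchi energy is coercive. On a smooth minimal model, this criterion is met by small perturbations of the canonical class in any fixed K\"ahler direction \cite{JSS,SD,So}. The metrics degenerate as the perturbation tends to zero. We ask here which classes near the canonical class carry such metrics, and how fast and in which topologies the metrics converge.

Let $X$ be a connected compact K\"ahler manifold of dimension $n$ with $K_X$ semiample, and put $K=2\pi c_1(K_X)$. A sufficiently divisible multiple of $K_X$ defines a map with connected fibres
$$\pi:X\to Y\subset\mathbb{CP}^N$$
onto the canonical model. We write $\kappa=\dim Y$ and $m=n-\kappa$. We assume $\kappa\ge1$, since otherwise all cscK metrics are Ricci-flat. Let $Y^\circ$ be the set of smooth points of $Y$ that are regular values of $\pi$, and let $X^\circ=\pi^{-1}(Y^\circ)$. Song--Tian \cite{ST} constructed on $Y^\circ$ the twisted K\"ahler--Einstein metric
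$$\ric(\omega_{\can})=-\omega_{\can}+\omega_{WP},$$
where $\omega_{WP}$ is the Weil--Petersson form of the fibration. Sz\'ekelyhidi \cite{Sz} showed that its metric completion is homeomorphic to $Y$. We denote it by $(Y,d_{\can})$.

Fix a K\"ahler class $\gamma$, and let $\omega_t\in K+t\gamma$ be the cscK metric for small $t>0$. Jian--Shi--Song \cite{JSS} conjectured that $\omega_t$ converges to $\omega_{\can}$, both locally on $X^\circ$ and in the Gromov--Hausdorff sense. For $\kappa=n$, W.~Liu \cite{Liu} obtained smooth local convergence. For all $\kappa$, Guo--Jian--Shi--Song \cite{GJSS} bounded the potentials, volume densities and diameters, and proved
\begin{equation}\label{old}
\vol B(x,r)\ge C^{-1}r^{\alpha(n)}\vol X\qquad(0<r<1).
\end{equation}
By \cite{GT,Vu}, any exponent larger than $2n$ is allowed here. Recently Fong--Liu \cite{FL} proved Gromov--Hausdorff convergence and local $C^0$ convergence of the metrics, following the work of Lee--Tosatti--Zhang \cite{LTZ} on the K\"ahler--Ricci flow. The convergence in \cite{FL} is qualitative, and all of these results concern one fixed ray.

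Fix a norm on $H^{1,1}(X,\mathbb R)$. For $\ve>0$, call a K\"ahler class $\alpha$ \emph{$\ve$-admissible} if
$$\|\alpha-K\|\le\ve\qquad\text{and}\qquad\alpha-(1-\ve)K\ \text{ is pseudoeffective}.$$
The class $K+\beta$ is $\|\beta\|$-admissible for every K\"ahler class $\beta$, however close $\beta/\|\beta\|$ is to the boundary of the K\"ahler cone. If $K$ is big, the second condition is automatic once $\|\alpha-K\|\le c\ve$, with $c=c(X)>0$. Our main result is the following.

\begin{theorem}\label{thm:main}
There are $\ve_0,a,C>0$, depending only on $X$ and the norm, with the following property. Every $\ve$-admissible class with $\ve\le\ve_0$ contains a unique cscK metric $\omega$. It satisfies $\diam(X,\omega)\le C$ and
\begin{equation}\label{main:vol}
\frac{\vol_\omega B_\omega(x,r)}{\vol_\omega B_\omega(x,R)}\ge C^{-1}\Big(\frac rR\Big)^{2n}\qquad(x\in X,\ 0<r\le R),
\end{equation}
\begin{equation}\label{main:dist}
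\big|d_\omega(x,x')-d_{\can}(\pi(x),\pi(x'))\big|\le C\ve^a\qquad(x,x'\in X).
\end{equation}
In particular, the Gromov--Hausdorff distance from $(X,\omega)$ to $(Y,d_{\can})$ is at most $C\ve^a$.
\end{theorem}

Taking $R$ larger than the diameter gives \eqref{old} with exponent $2n$. Letting $r\to0$ shows that no smaller exponent is possible. We do not determine the best value of $a$. The product of an elliptic curve and a curve of higher genus shows that in general $a\le1/2$.

Along a ray we improve the local convergence of \cite{FL} from $C^0$ to $C^\infty$, with a rate. Let $\srf$ be the semi-Ricci-flat form of $\gamma$. This is the closed form on $X^\circ$, differing from a K\"ahler form in $\gamma$ by an $\ddbar$-exact term, whose restriction to each fibre $X_y$ is Ricci-flat K\"ahler.

\begin{theorem}\label{thm:smooth}
There is $a>0$ such that, for every K\"ahler class $\gamma$, every $k\ge0$, every open $U\Subset Y^\circ$ and all sufficiently small $t$,
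\begin{multline*}
\|\omega_t-\pi^*\omega_{\can}\|_{C^k(\pi^{-1}U)}+\sup_{y\in U}\big\|(t^{-1}\omega_t-\srf)|_{X_y}\big\|_{C^k(X_y)}\\
+\sup_{\pi^{-1}U}\big|\ric(\omega_t)+\pi^*\omega_{\can}\big|_{\omega_t}\le C_{\gamma,k,U}\,t^a .
\end{multline*}
The $C^k$ norms are taken with respect to a fixed metric on $X$.
\end{theorem}

Smooth convergence for collapsing Calabi--Yau metrics and for the K\"ahler--Ricci flow is due to Hein--Tosatti \cite{HT} and Hein--Lee--Tosatti \cite{HLT}, who obtain full asymptotic expansions by blow-up arguments. Our proof uses instead one uniform $L^p$ estimate for the collapsing Laplacian.

One would like Theorem \ref{thm:main} to hold for \emph{all} K\"ahler classes near $K$. As noted above, it does when $K$ is big. In general it does not.

\begin{theorem}\label{thm:example}
There is a projective manifold $X$ with semiample canonical bundle which has
\begin{enumerate}
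\item a sequence of K\"ahler classes tending to $K$, none of which contains a cscK metric;
\item for each small $c>0$, a sequence of K\"ahler classes tending to $K$ whose cscK metrics converge in the Gromov--Hausdorff sense to $(Y,\sqrt c\,d_{\can})$.
\end{enumerate}
\end{theorem}

We do not prove a global pointwise bound for the Ricci curvature. Its substitute is a bounded function $w$ with $\Delta w\ge c|\ric|^2-C$. This is a bound of Kato type, and it gives asymptotically sharp heat kernel estimates. The uniformity in the class comes from a continuity argument: for classes close enough to $K$, any given entropy bound improves to a universal one.

In \S\ref{sec:red} we deduce Theorem \ref{thm:main} from a priori estimates for the cscK system. In \S\ref{sec:ric} we construct $w$ assuming an entropy bound, and in \S\ref{sec:ent} we prove that bound. Theorems \ref{thm:smooth} and \ref{thm:example} are proved in \S\ref{sec:high} and \S\ref{sec:ex}.

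\section{Reduction to a priori estimates for the cscK system}\label{sec:red}

Fix a K\"ahler metric $\omega_X$. Let $\eta_Y$ be the multiple of the Fubini--Study form on $Y$ for which $\eta=\pi^*\eta_Y\in K$. Let $\Omega$ be the volume form with $\ddbar\log\Omega=\eta$ and $\int_X\Omega=1$. We identify functions on $Y$ with their pullbacks, and write $\underline u=\pi_*(u\Omega)/\pi_*\Omega$ for the fibre average of a function $u$ on $X^\circ$.

By \cite{ST}, $\omega_{\can}=\eta_Y+\ddbar\varphi_{\can}$ with $\varphi_{\can}$ bounded on $Y$ and smooth on $Y^\circ$. We put
$$\chi=\pi^*\omega_{\can},\qquad \mu=e^{\varphi_{\can}}\Omega,$$
where $\varphi_{\can}$ is normalized so that $\pi_*\mu=\omega_{\can}^\kappa/\int_Y\omega_{\can}^\kappa$. Two facts about the limit will be used.
\begin{itemize}
\item[(Y1)] $(Y,d_{\can},\pi_*\mu)$ is a compact $\mathrm{RCD}(-1,2\kappa)$ space whose topology is that of the variety $Y$ \cite[Theorem 15]{Sz}.
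\item[(Y2)] $\varphi_{\can}$ is H\"older continuous for the Fubini--Study distance of $\mathbb{CP}^N$ \cite[Theorem 3.1 and \S3.2]{LTZ}.
\end{itemize}

For a K\"ahler metric $\omega$ we write $\Delta=\tr_\omega\ddbar$. All Riemannian metrics are scaled by the fixed factor that makes $\Delta$ the Laplace--Beltrami operator and $|\nabla u|=|\partial u|$. This does not affect the theorems. The constants $C,c,a>0$ may change from line to line, and they never depend on the K\"ahler class, except in \S\ref{sec:high}.

The following lemma, proved in \S\ref{sec:ric}, reduces admissible classes to K\"ahler perturbations of $K$.

\begin{lemma}\label{lem:nef}
There is $C>0$ such that, if $\beta$ is pseudoeffective and $\beta+\lambda K$ is K\"ahler for some $\lambda>0$, then $\beta+\lambda K$ is K\"ahler for all $\lambda>C\|\beta\|$.
\end{lemma}

Now let $\beta$ be a K\"ahler class and $\omega\in K+\beta$ a cscK metric. Set
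$$V=(K+\beta)^n,\qquad \nu=\omega^n/V,\qquad \tau=\tr_\omega\eta,\qquad \bar c=nK\cdot(K+\beta)^{n-1}/V\in[0,n].$$
The cscK system is
\begin{equation}\label{csck}
\nu=e^F\Omega,\qquad \ric(\omega)=-\eta-\ddbar F,\qquad \Delta F=\bar c-\tau .
\end{equation}
Unless stated otherwise, $\|\cdot\|_p$ is the norm of $L^p(\nu)$.

On $X^\circ$, let $\lambda_1,\dots,\lambda_\kappa$ be the nonzero eigenvalues of $\chi$ with respect to $\omega$, and let $\sigma$ be their product. Define
$$G=F-\varphi_{\can},\qquad \rho\,\mu=\frac{\chi^\kappa\wedge\omega^m}{K^\kappa\cdot\beta^m},\qquad b=\binom n\kappa\frac{K^\kappa\cdot\beta^m}{V}.$$
Thus $\rho$ is the density of the normalized volume form of $\omega|_{X_y}$ with respect to the fibre measure induced by $\Omega$. We have
\begin{equation}\label{Geq}
\nu=e^G\mu,\qquad\underline\rho=1,\qquad \sigma=b\rho e^{-G},\qquad \Delta G=\bar c-\sum_i\lambda_i .
\end{equation}
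Since $\chi$ has bounded potentials, it puts no mass on $X\setminus X^\circ$. Hence the last equation holds on $X$ in the sense of distributions.

\begin{theorem}\label{thm:tech}
There are $\ve_0,a,C>0$ such that, for every K\"ahler class $\beta$ with $\ve=\|\beta\|<\ve_0$, the class $K+\beta$ contains a unique cscK metric $\omega$, and the following hold.
\begin{enumerate}
\item[(i)] $\diam(X,\omega)+|F|+|\nabla F|+\tau\le C$, and there is a smooth $w:X\to[0,1]$ with
\begin{equation}\label{w}
\Delta w\ge|\nabla w|^2+C^{-1}|\ric|^2-C.
\end{equation}
\item[(ii)] $\|u-\underline u\|_1\le C\ve^a(\|u\|_\infty+\|\nabla u\|_2)$ for all $u\in C^1(X)$.
\item[(iii)] $|b-1|+|\bar c-\kappa|\le C\ve$, and
$$\|\rho-1\|_1+\|G\|_1+\sum_i\|\lambda_i-1\|_1+\sum_i\|\sigma(\lambda_i^{-1}-1)\|_1\le C\ve^a .$$
\end{enumerate}
\end{theorem}

We first draw the consequences of \eqref{w}. Let $P_s=e^{s\Delta}$, with kernel $p_s$ with respect to $\nu$. The next lemma belongs to the theory of Kato bounds developed by Zhang--Zhu \cite{ZZ} and Carron \cite{Ca}. Having $w$ at hand allows a short direct proof.

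\begin{lemma}\label{lem:heat}
Assume \eqref{w} and $\diam(X,\omega)\le C$. Then \eqref{main:vol} holds. Moreover, there is a uniform $s_0>0$ such that, for $0<s<s'\le s_0$ and $f\in W^{1,2}(X)$,
\begin{gather}
|\nabla P_sf|^2\le(1+C\sqrt s)P_s|\nabla f|^2,\qquad |\partial_sP_sf|^2\le Cs^{-1}P_s|\nabla f|^2,\label{grad}\\
p_s(x,\cdot)\le C(s'/s)^n\exp\Big(\frac{d_\omega(x,x')^2}{2(s'-s)}\Big)\,p_{s'}(x',\cdot),\label{harnack}\\
p_s\le Cs^{-n},\qquad \int_Xd_\omega(x,\cdot)\,p_s(x,\cdot)\,d\nu\le C\sqrt s.\label{moment}
\end{gather}
\end{lemma}

\begin{proof}
Let $\delta>0$ be a small constant. By density we may take $f$ smooth. Put $u=P_sf$, $E=|\nabla u|^2$ and $J=1+\delta w$. We have $2\delta|\nabla w||\nabla E|\le2|\nabla^2u|^2+2\delta^2|\nabla w|^2E$. The Bochner formula and \eqref{w} then give
$$(\partial_s-\Delta)(JE)\le E\big(C|\ric|-\delta\Delta w+2\delta^2|\nabla w|^2\big)\le C\delta^{-1}JE .$$
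Hence $E\le(1+\delta)e^{Cs/\delta}P_s|\nabla f|^2$. At time $s$ we choose $\delta=\sqrt s$, and obtain the first inequality of \eqref{grad}.

Next let $u$ be a positive solution of the heat equation. Put $h=\log u$, and now set
$$E=|\nabla h|^2,\qquad \ell=4\sqrt{2n\delta},\qquad J=1-\ell+\delta w,\qquad Q=JE-\partial_sh .$$
The operator $\square=\partial_s-\Delta-2\nabla h\cdot\nabla$ satisfies $\square\,\partial_sh=0$ and $\square E\le-2|\nabla^2h|^2+C|\ric|E$. Therefore
\begin{align*}
\square Q&\le-2J|\nabla^2h|^2+C|\ric|E-\delta E\Delta w+2\delta E^{3/2}|\nabla w|+4\delta E^{1/2}|\nabla w||\nabla^2h|\\
&\le-(2J-8\delta)|\nabla^2h|^2+3\delta E^2+C\delta^{-3},
\end{align*}
by \eqref{w} and Young's inequality. For small $\delta$ we have $1-J\ge\ell/2$ and $2J-8\delta\ge2(1-2\ell)\ge1$. Also $-\Delta h=Q+(1-J)E$. Where $Q\ge0$, it follows that $|\nabla^2h|^2\ge Q^2/(2n)+4\delta E^2$, and so
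$$\square Q\le-\frac{1-2\ell}{n}Q^2+C\delta^{-3}.$$
The maximum principle gives $Q\le\frac{n}{(1-2\ell)s}+C\delta^{-3/2}$. Choosing $\delta=\sqrt s$ at time $s$, we find
\begin{equation}\label{LY}
\tfrac12|\nabla\log u|^2-\partial_s\log u\le\frac ns+Cs^{-3/4}\qquad(s\le s_0).
\end{equation}

The last term is integrable at $s=0$, so integration along a geodesic gives \eqref{harnack}. Taking $s'=s_0$ there and integrating over $x'\in X$ gives $p_s\le Cs^{-n}$, after halving $s_0$. Multiplying \eqref{LY} by $u=p_s(x,\cdot)$ and integrating gives $\int|\nabla p_s|^2p_s^{-1}d\nu\le C/s$. Since $\partial_sP_sf=-\int\nabla p_s\cdot\nabla f\,d\nu$, the second inequality of \eqref{grad} follows by Cauchy--Schwarz. Applied to $f=d_\omega(x,\cdot)$, it completes the proof of \eqref{moment}.

Finally let $r\le R\le\sqrt{s_0}$ and $s=cr^2$, with $c\le1/4$ small. By \eqref{moment}, the ball $B(x,r)$ carries at least half of the mass of $p_s(x,\cdot)$. Hence, for $x'\in B(x,R)$,
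$$\frac1{4\nu(B(x,r))}\le\int_Xp_s(x,\cdot)^2d\nu=p_{2s}(x,x)\le C(R/r)^{2n}p_{R^2}(x',x).$$
Integration over $x'\in B(x,R)$ proves \eqref{main:vol} for these radii. The same lower bound for $p_{2s}(x,x)$, together with $p_{2s}\le Cr^{-2n}$, gives $\nu(B(x,r))\ge cr^{2n}$. This settles the case $R>\sqrt{s_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:tech} and Lemma \ref{lem:nef}]
Let $\alpha$ be $\ve$-admissible. Applying Lemma \ref{lem:nef} to $\alpha-(1-\ve)K$, we can write $\alpha=(1-C\ve)(K+\beta)$ with $\beta$ K\"ahler and $\|\beta\|\le C'\ve$. The scalar factor changes distances by a relative error $O(\ve)$. So we may assume that $\alpha=K+\beta$ and $\ve=\|\beta\|$. Lemma \ref{lem:heat} gives \eqref{main:vol}. It remains to prove \eqref{main:dist}. Note that $\nu$, $\mu$ and $\Omega$ are uniformly equivalent.

\emph{Lower bound for $d_\omega$.} As in \cite{FL}, we approximate Lipschitz functions on $Y$ by Lipschitz functions on $X$. The uniform error is controlled by a heat kernel version of the Morrey argument of Y.~Li \cite{Li}.

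By (i), both $F$ and $\pi:X\to\mathbb{CP}^N$ are uniformly Lipschitz for $d_\omega$. By (Y2), $G$ is then uniformly H\"older for $d_\omega$, with some exponent $\vartheta\in(0,1)$. So $|P_sG-G|\le Cs^{\vartheta/2}$ by \eqref{moment}. Using \eqref{harnack} and \eqref{Geq}, we get
\begin{equation}\label{morrey}
sP_s(\tr_\omega\chi)\le C\int_s^{2s}P_{s'}(\tr_\omega\chi)\,ds'=C(\bar cs+P_sG-P_{2s}G)\le Cs^{\vartheta/2}.
\end{equation}

Let $f$ be the pullback of $d_{\can}(y_0,\cdot)$, where $y_0\in Y$. It is continuous on $X$ and locally Lipschitz on $X^\circ$, with $|\nabla f|^2\le\max_i\lambda_i\le\tr_\omega\chi$. Proper analytic subsets are removable for $W^{1,2}$, so $f\in W^{1,2}(X)$. By \eqref{grad} and \eqref{morrey}, we have $|\partial_sP_sf|\le Cs^{\vartheta/4-1}$. Thus
$$|P_sf-f|\le Cs^{\vartheta/4}.$$
On the other hand, $|\nabla f|^2\le1+\sum|\lambda_i-1|$. So \eqref{grad}, \eqref{moment} and (iii) give
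$$|\nabla P_sf|^2\le(1+C\sqrt s)(1+Cs^{-n}\ve^a).$$
Take $s=\ve^{a/2n}$ and $y_0=\pi(x')$. With a smaller $a$, we conclude that
\begin{equation}\label{lower}
d_{\can}(\pi(x),\pi(x'))\le d_\omega(x,x')+C\ve^a .
\end{equation}

\emph{Upper bound for $d_\omega$.} Let $f\in C^\infty(X)$ satisfy $|\nabla f|\le1$ and vanish somewhere, so that $|f|\le C$. On $Y^\circ$ put
$$\bar f=\pi_*(f\omega^m)/\pi_*(\omega^m)=\underline{f\rho}.$$
By (ii) and (iii), $\|f-\bar f\|_1\le C\ve^a$.

Let $\xi$ be a tangent vector of $Y^\circ$, and let $\xi^H$ be its lift $\omega$-orthogonal to the fibre. Since $\omega$ is closed, $d\bar f(\xi)$ is the $\omega^m$-average of $df(\xi^H)$ over the fibre. Moreover $|\xi^H|_\omega^2\le\max_i\lambda_i^{-1}|\xi|^2_{\can}$. As $b\rho\mu=\sigma\nu$, this gives
$$\int_{Y^\circ}\big(|\nabla\bar f|^2_{\can}-1\big)_+\,d\pi_*\mu\le b^{-1}\sum_i\|\sigma(\lambda_i^{-1}-1)\|_1\le C\ve^a .$$

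There are cutoff functions $\zeta_j\in C_c^\infty(Y^\circ)$ with values in $[0,1]$ such that $\zeta_j\to1$ pointwise and $\int|\nabla\zeta_j|^2_{\can}\,d\pi_*\mu\to0$. Indeed, take a negative $\eta_Y$-psh function $\phi$, smooth on $Y^\circ$, with poles along $Y\setminus Y^\circ$. Integration by parts bounds the $\omega_{\can}$-energy of $\max(\phi,-2j)$ by $Cj$, so a fixed cutoff of $\phi/j$ will do. For large $j$, the function $v_0=\zeta_j\bar f$ therefore satisfies the same two estimates as $\bar f$.

Let $P^Y_s$ be the heat semigroup of the space in (Y1). Its kernel is at most $Cs^{-\kappa}$ for $s\le1$ \cite{JLZ}, and $\mathrm{Lip}(P_s^Yv_0)^2\le e^{2s}\sup P_s^Y|\nabla v_0|^2$ \cite{AGS}. Thus
$$\mathrm{Lip}(P_s^Yv_0)^2\le e^{2s}(1+Cs^{-\kappa}\ve^a),\qquad \|P^Y_sv_0-v_0\|_{L^2}\le\sqrt s\,\|\nabla v_0\|_{L^2}\le C\sqrt s .$$
Take $s=\ve^{a/2\kappa}$ and divide $P_s^Yv_0$ by this bound for its Lipschitz constant. We obtain a $1$-Lipschitz function $v$ on $(Y,d_{\can})$ with $\|f-v\|_1\le C\ve^a$, for a smaller $a$.

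By \eqref{lower}, the oscillation of $f-v$ on a $d_\omega$-ball of radius $r$ is at most $C(r+\ve^a)$. For $r\le1$ such a ball has measure at least $cr^{2n}$. Hence $\|f-v\|_\infty\le C(r+r^{-2n}\ve^a)$. Choosing $r=\ve^{a/(2n+1)}$ and decreasing $a$, we get
$$f(x)-f(x')\le d_{\can}(\pi(x),\pi(x'))+C\ve^a.$$
The supremum of the left side over all such $f$ is $d_\omega(x,x')$. This proves \eqref{main:dist}.
\end{proof}

\section{From an entropy bound to Ricci estimates}\label{sec:ric}

We use three known estimates. The first is the $\alpha$-invariant estimate \cite{Ti}: there is $c_0>0$ such that
\begin{equation}\label{skoda}
\int_Xe^{-c_0u/A}\,\Omega\le C\qquad\text{if }A>0,\ u\in PSH(X,A\omega_X),\ \sup u=0 .
\end{equation}

The second is due to Guo--Phong--Song--Sturm \cite{GPSS1}, \cite[Theorem 2.1]{GPSS2}, in the form without a lower bound on the density \cite{GPSS3,GT}. Let $\omega$ be a K\"ahler metric with normalized volume form $\nu=e^F\Omega$. Suppose that $[\omega]\cdot[\omega_X]^{n-1}$ and $\int e^{2F}\Omega$ are at most $\Lambda$. Then there are $q>1$ and $C$, depending only on $\Lambda$ and the fixed data, such that
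$$\diam(X,\omega)\le C,\qquad \|u\|_{2q}\le C(\|\nabla u\|_2+\|u\|_2).$$
Put $p_0=2q/(q-1)$. Moser iteration then shows, for bounded $u\ge0$ in $W^{1,2}$, that
\begin{equation}\label{moser}
\Delta u\ge-fu,\quad\|f\|_{p_0}\le C\qquad\Longrightarrow\qquad\sup u\le C'\|u\|_1 .
\end{equation}

The third is the Chern--Lu formula for $\pi:X\to\mathbb{CP}^N$. If $\ric(\omega)=-\eta-\ddbar F$, it gives, with a fixed constant $C_0$,
\begin{equation}\label{CL}
\Delta\tau\ge|\nabla\partial\pi|^2-\langle\ddbar F,\eta\rangle-C_0\tau^2,\qquad|\nabla\tau|^2\le\tau|\nabla\partial\pi|^2 .
\end{equation}

For a pseudoeffective class $\beta$, let $\beta_0$ be its $\omega_X$-harmonic representative, so that $\beta_0\le C\|\beta\|\omega_X$. Choose $\psi_0$ with $\beta_0+\ddbar\psi_0\ge0$ and $\sup\psi_0=0$. We take $\psi_0$ smooth if $\beta$ is K\"ahler. By \eqref{skoda}, for each $p$,
\begin{equation}\label{psi0}
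\int_Xe^{-p\psi_0}\Omega\le C\qquad\text{once $\|\beta\|$ is small in terms of $p$.}
\end{equation}
A metric in $K+\beta$ is written $\omega=\eta+\beta_0+\ddbar\varphi$ with $\sup\varphi=0$.

\begin{proof}[Proof of Lemma \ref{lem:nef}]
It suffices to find $\ve_1,c>0$ such that, if $\beta$ is pseudoeffective, $\|\beta\|\le\ve_1$ and $K+\beta$ is K\"ahler, then $(1-c)K+\beta$ is K\"ahler. Indeed, one can then apply this repeatedly to $\beta/\lambda$, and use that $K$ is nef.

By Yau's theorem there is $\omega\in K+\beta$ with $F=0$. By \eqref{CL}, $\Delta\log(1+\tau)\ge-C_0\tau$. Also $\Delta(\varphi-\psi_0)\le n-\tau$ in the sense of distributions. So the quasi-psh function
$$u=\log(1+\tau)-C_0(\varphi-\psi_0)$$
satisfies $\Delta u\ge-C_0n$. Since $\beta$ is pseudoeffective, $\|\tau\|_1\le n$. Together with \eqref{skoda} this gives $\|u_+\|_1\le C$. Applying \eqref{moser} to $1+u_+$, we get $u\le C$, and hence $\tau\le Ce^{-C_0\psi_0}$.

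If $\ve_1$ is small, \eqref{psi0} now bounds $\|\tau\|_{p_0}$. Since $\Delta\tau\ge-C_0\tau^2$, a second use of \eqref{moser} gives $\tau\le C$. Thus $\omega-\eta/(2C)$ is a K\"ahler form.
\end{proof}

\begin{prop}\label{prop:ric}
For each $H$ there are $\ve_H,C>0$ with the following property. Let $\beta$ be K\"ahler with $\|\beta\|\le\ve_H$, and let $\omega\in K+\beta$ be a cscK metric with entropy $\int F\,d\nu\le H$. Then Theorem \ref{thm:tech}(i) holds, and $\|\nabla\partial\pi\|_2\le C$.
\end{prop}

Along a fixed ray, the bound for $F$ is in \cite{GJSS}, and those for $\tau$ and $\nabla F$ are in \cite[\S3]{FL}. The computations below follow these papers and \cite{CC}. There are two differences. We have no control of $\psi_0$ beyond \eqref{psi0}, so $F$ can be bounded above only after $\tau$ has been estimated. We also keep the Hessian terms, which produce $w$.

\begin{proof}
\emph{Step 1: for each $p$, we have $\int e^{pF}\Omega\le C_p$ if $\|\beta\|$ is small in terms of $p$.} The entropy bound gives $\|F\|_1\le C$. With \eqref{skoda} and Jensen's inequality, it also gives $\|\varphi\|_1\le C$. So $\Phi=(1+(F-2\varphi)^2)^{1/2}$ has $A=\|\Phi\|_1\le C$. Solve
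$$(\eta+\beta_0+\ddbar\psi)^n=A^{-1}\Phi\,\omega^n,\qquad\sup\psi=0,$$
for a K\"ahler potential $\psi$. For $0<\delta\le1$ put $u=F-2\varphi+(2-\delta)\psi_0+\delta\psi$. Then
$$\Delta u\ge\bar c-\tau-2n+(2-\delta)\tau+\delta n(\Phi/A)^{1/n}\ge-2n+\delta n(\Phi/A)^{1/n}.$$
At a maximum point of $u$ we therefore have $u\le F-2\varphi\le\Phi\le A(2/\delta)^n$. Hence $F\le C_\delta-2\psi_0-\delta\psi$ on $X$. The claim follows from \eqref{skoda} and \eqref{psi0}, taking $\delta$ small.

The case $p=2$ gives the diameter bound and \eqref{moser}, and fixes $p_0$. Since $\Delta e^{-F}\ge-ne^{-F}$ and $\|e^{-F}\|_1=1$, we obtain $F\ge-C$.

\emph{Step 2: $\|\tau\|_{p_0}\le C$.} Put
$$p=2p_0,\qquad B=\max(p,C_0),\qquad v=\log(1+\tau)-BF,\qquad\Theta=\omega-\frac{\eta}{1+\tau}.$$
Then $0\le\Theta\le\omega$. By \eqref{CL} and \eqref{csck},
\begin{equation}\label{v}
\Delta v\ge\langle\ddbar F,\Theta\rangle-(B+1)\Delta F-C_0\tau\ge\langle\ddbar F,\Theta\rangle+\tau-(B+1)n .
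\end{equation}
Since $\eta$ is closed, its divergence is $\partial\tau$. In a unitary frame this gives
$$\nabla_j\Theta_{i\bar j}=-\Theta_{i\bar j}\nabla_j\log(1+\tau)=-\Theta_{i\bar j}\nabla_j(v+BF).$$
Regarding $\Theta$ as a Hermitian form on $(1,0)$-forms, we integrate by parts:
\begin{align*}
\int e^{pv}\langle\ddbar F,\Theta\rangle d\nu&=\int e^{pv}\big(B\,\Theta(\partial F,\partial F)-(p-1)\operatorname{Re}\Theta(\partial F,\partial v)\big)d\nu\\
&\ge-\frac{(p-1)^2}{4B}\int e^{pv}|\nabla v|^2d\nu .
\end{align*}
Now multiply \eqref{v} by $e^{pv}$ and integrate. The left side becomes $-p\int e^{pv}|\nabla v|^2d\nu$, so $\int e^{pv}\tau\,d\nu\le C\int e^{pv}d\nu$. By Young's inequality and $F\ge-C$,
$$\int(1+\tau)^{p+1}e^{-pBF}d\nu\le C\int e^{-pBF}d\nu\le C .$$
By Step 1, $\int e^{pBF}d\nu\le C$ if $\ve_H$ is small. Cauchy--Schwarz then proves the claim.

Since $\Delta e^F\ge-\tau e^F$ and $\|e^F\|_1\le C$, \eqref{moser} now gives $F\le C$.

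\emph{Step 3: construction of $w$.} The Bochner formula and \eqref{csck} give the identity of Chen--Cheng
\begin{multline*}
e^{-F/2}\Delta\big(e^{F/2}|\nabla F|^2\big)=\sum_{i,j}\big|F_{ij}+\tfrac12F_iF_j\big|^2+|\ddbar F|^2\\
-2\operatorname{Re}\langle\partial\tau,\partial F\rangle-\eta(\partial F,\partial F)+\tfrac12(\bar c-\tau)|\nabla F|^2 .
\end{multline*}
Let $w_0=1+\tau+e^{F/2}|\nabla F|^2$. We add \eqref{CL} and use
\begin{align*}
2e^{F/2}|\nabla\tau||\nabla F|&\le\tfrac12|\nabla\partial\pi|^2+C\tau|\nabla F|^2,\\
|\langle\ddbar F,\eta\rangle|&\le\tfrac12e^{F/2}|\ddbar F|^2+C\tau^2.
\end{align*}
The result is
\begin{equation}\label{w0}
\Delta w_0\ge c\big(|\ddbar F|^2+|\nabla\partial\pi|^2\big)-C\tau w_0 .
\end{equation}
We have $\|\nabla F\|_2^2=\int F(\tau-\bar c)\,d\nu\le C$, so $\|w_0\|_1\le C$. By Step 2 and \eqref{moser}, $w_0\le C$. This bounds $\tau$ and $|\nabla F|$. Integrating \eqref{w0} bounds $\|\nabla\partial\pi\|_2$.

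Finally, $|\ric|\le\tau+|\ddbar F|$, so $\Delta w_0\ge c|\ric|^2-C$. The function $w=\exp(w_0-\sup w_0)$ takes values in $[c,1]$ and satisfies \eqref{w}.
\end{proof}

\section{Uniform entropy bounds}\label{sec:ent}

We now show that the conclusions of Proposition \ref{prop:ric} force $\omega$ to be close to $\chi$. This improves the entropy bound that was assumed. Throughout, $\beta$ is K\"ahler and $\ve=\|\beta\|$ is small.

\begin{lemma}\label{lem:num}
We have $0\le1-b\le C\ve$, $\ 0\le\kappa-\bar c\le C\ve$, and
$$\binom n{\kappa-1}\frac{K^{\kappa-1}\cdot(K+\beta)^{m+1}}{V}\le\kappa b+C\ve .$$
\end{lemma}

\begin{proof}
Let $v_j=K^j\cdot\beta^{n-j}$. Then $v_j=0$ for $j>\kappa$, and $v_\kappa>0$. For nef classes $\alpha_1,\alpha_2,\alpha_3$ on a connected compact K\"ahler manifold of dimension $d$, the reverse Khovanskii--Teissier inequality \cite{Po,LX} states that
$$(\alpha_1^d)\,(\alpha_2\cdot\alpha_3^{d-1})\le d\,(\alpha_2\cdot\alpha_1^{d-1})\,(\alpha_1\cdot\alpha_3^{d-1}).$$
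Let $1\le j\le\kappa$. The preimage under $\pi$ of a general linear subspace of codimension $j-1$ is smooth and connected, by Bertini's theorem. We apply the inequality there to $\beta$, $K$ and $[\omega_X]$. Since $K^j\cdot[\omega_X]^{n-j}>0$, we obtain $v_{j-1}\le C\ve v_j$.

The lemma now follows from the identities
$$V=\sum_j\binom njv_j,\qquad\bar cV=\sum_jj\binom njv_j,\qquad K^{\kappa-1}\cdot(K+\beta)^{m+1}=(m+1)v_\kappa+v_{\kappa-1},$$
together with $(m+1)\binom n{\kappa-1}=\kappa\binom n\kappa$.
\end{proof}

Let $\varsigma$ be the sum of the squared Fubini--Study norms of finitely many homogeneous polynomials of equal degree that cut out $Y\setminus Y^\circ$. Put $X_\delta=\{\varsigma\circ\pi\ge\delta\}$; this is a union of fibres. A small negative power of $\varsigma\circ\pi$ is integrable. Also, $\eta^\kappa\wedge\omega_X^m/\Omega$ is locally comparable to the sum of the squared $\kappa\times\kappa$ minors of $d\pi$, and these have no common zero on $X^\circ$. By the Nullstellensatz, there are $c,B>0$ such that
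\begin{equation}\label{loj}
\Omega(X\setminus X_\delta)\le C\delta^c,\qquad\eta^\kappa\wedge\omega_X^m\ge c\,\delta^B\Omega\quad\text{on }X_\delta .
\end{equation}
We allow $B$ to increase below.

\begin{lemma}\label{lem:poin}
If $\omega\in K+\beta$ is a K\"ahler metric with $|F|\le C$, then Theorem \ref{thm:tech}(ii) holds.
\end{lemma}

\begin{proof}
There is nothing to prove if $m=0$. Otherwise, let $X_y\subset X_\delta$ be a fibre. The second derivatives of $\pi$ are bounded, and at each point of $X_y$ some minor is at least $c\delta^B$. By the implicit function theorem, near each of its points $X_y$ is a graph of slope at most $1$ over a ball in its tangent space, of radius $r=c\delta^B$ with a larger $B$.

The fibres are connected and have a fixed $\omega_X$-volume. So $X_y$ is covered by at most $Cr^{-2m}$ such charts, and any two are joined by a chain of charts whose consecutive overlaps have volume at least $cr^{2m}$. Chaining the Euclidean Poincar\'e inequality gives a constant $u_y$ with
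$$\int_{X_y}|u-u_y|\,\omega_X^m\le C\delta^{-B}\int_{X_y}|d(u|_{X_y})|_{\omega_X}\,\omega_X^m .$$
(Compare \cite[\S3]{To}.)

Let $T$ be the trace of $\omega|_{X_y}$ with respect to $\omega_X|_{X_y}$. Then $|d(u|_{X_y})|^2_{\omega_X}\le T|\nabla u|^2_\omega$, and
$$\int_XT\,\eta^\kappa\wedge\omega_X^m=m\,K^\kappa\cdot\beta\cdot[\omega_X]^{m-1}\le C\ve .$$
We integrate the fibre inequality against $\eta_Y^\kappa$, and use \eqref{loj}, Cauchy--Schwarz and $\eta^\kappa\wedge\omega_X^m\le C\nu$. This gives
$$\int_X|u-\underline u|\,\Omega\le C\delta^{-B}\sqrt\ve\,\|\nabla u\|_2+C\delta^c\|u\|_\infty .$$
It remains to take for $\delta$ a small power of $\ve$.
\end{proof}

\begin{prop}\label{prop:close}
Under the hypotheses of Proposition \ref{prop:ric}, Theorem \ref{thm:tech}(ii) and (iii) hold, with constants depending on $H$. Moreover,
$$\int_XF\,d\nu\le\sup\varphi_{\can}+C\ve^a .$$
\end{prop}

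\begin{proof}
Part (ii) and the first assertion of (iii) are Lemmas \ref{lem:poin} and \ref{lem:num}.

\emph{The fibre volume forms.} Consider
$$u=\binom n\kappa\frac{\eta^\kappa\wedge\omega^m}{V\Omega}.$$
This is $e^F$ times the $\kappa$-th elementary symmetric function of the eigenvalues of $\eta$ with respect to $\omega$. By Proposition \ref{prop:ric}, $|u|\le C$ and $|\nabla u|\le C(1+|\nabla\partial\pi|)$. Hence $\|u-\underline u\|_1\le C\ve^a$ by (ii).

The ratio $\eta^\kappa/\chi^\kappa$ is constant on fibres, so $u=\underline u\,\rho$. Furthermore,
$$\underline u=\frac{b}{\int_Y\eta_Y^\kappa}\,\frac{\eta_Y^\kappa}{\pi_*\Omega}\ge c\,\delta^B\quad\text{on }X_\delta,$$
by \eqref{loj}. Since $\rho\ge0$ and $\underline\rho=1$, we get
$$\int_X|\rho-1|\,\Omega\le C\delta^{-B}\ve^a+2\,\Omega(X\setminus X_\delta).$$
Optimizing in $\delta$ gives $\|\rho-1\|_1\le C\ve^a$, with a smaller $a$.

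\emph{The total volume form.} We use \eqref{Geq}, the arithmetic-geometric mean inequality, the inequality $x^{1/\kappa}\ge1-|x-1|$, and the bound $|G|\le C$:
$$\Delta G\le\kappa-\kappa(b\rho)^{1/\kappa}e^{-G/\kappa}\le G+C|b\rho-1| .$$
The operator $(1-\Delta)^{-1}$ preserves positivity and integrals. Therefore $\|G_-\|_1\le C\|b\rho-1\|_1\le C\ve^a$. The identity $\int e^{-G}d\nu=1$ can be written as
$$\int(1-e^{-G_+})\,d\nu=\int(e^{G_-}-1)\,d\nu .$$
As $G$ is bounded, it follows that $\|G\|_1\le C\ve^a$. This proves the entropy estimate. By \eqref{Geq} it also gives $\|\sigma-1\|_1\le C\ve^a$.

\emph{The eigenvalues.} Let $x_1,\dots,x_\kappa$ be positive functions, with sum $\Sigma$ and product $\Pi$, on a measure space of mass at most $1$. We claim that, for $\delta\le1$,
\begin{equation}\label{amgm}
\int(\Sigma-\kappa)\le\delta,\quad\int|\Pi-1|\le\delta\qquad\Longrightarrow\qquad\int\sum_i|x_i-1|\le C\sqrt\delta .
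\end{equation}
Since $\kappa-\Sigma\le\kappa|\Pi-1|$, the function $E=|\Sigma-\kappa|+|\Pi-1|$ has integral at most $C\delta$. Where $E\ge1/2$, we have $\sum|x_i-1|\le CE$. Where $E<1/2$, the $x_i$ are bounded, and
$$c\sum(x_i-1)^2\le\sum(x_i-1-\log x_i)=\Sigma-\kappa-\log\Pi\le2E.$$
This proves \eqref{amgm}.

We apply it first to $x_i=\lambda_i$ and the measure $\nu$, using $\int\sum\lambda_i\,d\nu=\bar c\le\kappa$. We then apply it to $x_i=\lambda_i^{-1}$ and the measure $\sigma\nu$, which has mass $b$. In this case $\int|\Pi-1|\,\sigma\,d\nu=\|\sigma-1\|_1$, while Lemma \ref{lem:num} gives
$$\int\sum_i\lambda_i^{-1}\sigma\,d\nu=\frac1V\binom n{\kappa-1}\int_{X^\circ}\chi^{\kappa-1}\wedge\omega^{m+1}\le\kappa b+C\ve .$$
These two applications complete the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
The manifold $X$ is not uniruled, so no nonzero holomorphic vector field on $X$ has a zero \cite{Fu}. By Lichnerowicz's theorem, all holomorphic vector fields are then parallel for any cscK metric, and $\mathrm{Aut}_0(X)$ acts by isometries. A cscK metric is unique in its class up to $\mathrm{Aut}_0(X)$ \cite{BB}, so it is unique.

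By \cite[Theorem 2.1]{GJSS}, the cscK metrics in $K+t[\omega_X]$, for small $t$, have entropy at most some constant $H$. We may assume $H\ge\sup\varphi_{\can}+1$. Apply Propositions \ref{prop:ric} and \ref{prop:close} with the bound $H+1$. Then choose $\ve_0\le\ve_{H+1}$ so small that $C\ve_0^a\le1$ in the entropy estimate. The set
$$\mathcal U=\{\beta\text{ K\"ahler}:\|\beta\|<\ve_0\}$$
is convex. Let $\mathcal S\subset\mathcal U$ consist of those $\beta$ for which $K+\beta$ contains a cscK metric of entropy at most $H$. By the choice of $H$, it is nonempty.

The set $\mathcal S$ is open. Indeed, in the absence of holomorphic vector fields with zeros, a cscK metric deforms smoothly to all nearby classes \cite{LS}. The nearby metrics have entropy at most $H+1$, and hence at most $H$ by Proposition \ref{prop:close}.

The set $\mathcal S$ is closed in $\mathcal U$. Indeed, let $\beta_j\to\beta\in\mathcal U$, and choose smoothly convergent background K\"ahler metrics in $K+\beta_j$. The a priori estimates of \cite[Part I]{CC} bound all derivatives of a cscK potential, and the metric from below, in terms of the background metric and an upper bound for the entropy. So a subsequence converges smoothly to a cscK metric of entropy at most $H$.

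Therefore $\mathcal S=\mathcal U$, and the two propositions give (i)--(iii).
\end{proof}

\section{Higher order estimates}\label{sec:high}

We prove Theorem \ref{thm:smooth}. Now $\beta=t\gamma$, and constants may depend on $\gamma$ and on a compact subset of $Y^\circ$. If $m=0$, all vertical terms below are absent.

On $X^\circ$ write
$$\hat\omega_t=\chi+t\,\srf,\qquad\omega_t=\hat\omega_t+\ddbar\psi .$$
By \cite[Theorem 2.1]{GJSS}, we can take $\psi$ locally uniformly bounded. By \cite[Theorem 1.1(1)]{FL},
\begin{equation}\label{C0}
|\omega_t-\hat\omega_t|_{\hat\omega_t}\to0\quad\text{locally uniformly on }X^\circ .
\end{equation}
We also recall from \cite{ST} that $\mu$ is a constant multiple of $\chi^\kappa\wedge\srf^m$.

Fix $y_0\in Y^\circ$, and holomorphic coordinates $z$ centred at $y_0$ in which $\omega_{\can}(y_0)$ is Euclidean. Let $B_r$ be a small coordinate ball. Choose a smooth trivialization $\pi^{-1}(B_r)\cong B_r\times M$, where $M=X_{y_0}$ carries the metric $\srf|_M$. Let $\partial_\alpha$ be the real coordinate fields of $B_r$, and let $Z_i$ be finitely many vector fields on $M$ that span $TM$ everywhere. For a function $f$, define the vector-valued function
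$$D_tf=\big(f,\ \partial_\alpha f,\ \partial_\alpha\partial_{\alpha'} f,\ t^{-1/2}\partial_\alpha Z_if,\ t^{-1}Z_if,\ t^{-1}Z_iZ_jf\big).$$
We shall differentiate the equations along the \emph{unscaled} fields $W\in\{\partial_\alpha,Z_i\}$. Since $[\partial_\alpha,Z_i]=0$ and $[Z_i,Z_j]$ is a combination of the $Z_l$,
\begin{equation}\label{comm}
W(D_tf)=D_t(Wf)+\mathcal B_WD_tf,
\end{equation}
where $\mathcal B_W$ is a smooth matrix independent of $t$.

Split $TX^\circ=\mathcal H\oplus\mathcal V$, where $\mathcal V=\ker d\pi$ and $\mathcal H$ is its $\srf$-orthogonal complement. For a $(1,1)$-form $\phi$, let $\phi^\sharp$ be obtained by multiplying the vertical part of each argument by $t^{-1/2}$. Then
$$\hat\omega_t^\sharp=(\chi+t\,\srf)|_{\mathcal H}\oplus\srf|_{\mathcal V}$$
is smooth and positive up to $t=0$.

For $(1,0)$-fields $e,e'$ we have $\partial\bar\partial f(e,\bar e')=e\bar e'f-[e,\bar e']^{0,1}f$. Take each of $e,e'$ to be either vertical or the horizontal lift of a holomorphic coordinate field. In every case the bracket is vertical. It follows that:
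\begin{itemize}
\item the $\mathcal{VV}$ part of $\ddbar f$ is a smooth combination of $Z_if$ and $Z_iZ_jf$;
\item the $\mathcal{HV}$ part is a smooth combination of these and $\partial_\alpha Z_if$;
\item the $\mathcal{HH}$ part is the complex Hessian of $f$ in $z$, plus terms of these three kinds.
\end{itemize}
Consequently
\begin{equation}\label{hess}
(\ddbar f)^\sharp=\mathcal A\,D_tf,\qquad\text{with $\mathcal A$ smooth in $(x,\sqrt t)$ up to $t=0$.}
\end{equation}
Put $L_t=\Delta_{\mathbb C^\kappa}+t^{-1}\Delta_M$. The same description and \eqref{C0} show that, on $B_r\times M$,
\begin{equation}\label{freeze}
|\Delta_{\omega_t}f-L_tf|\le(Cr+o(1))\,|D_tf|\qquad(t\to0).
\end{equation}
In this section, $L^p$ norms refer to a fixed product measure.

\begin{lemma}\label{lem:Lp}
Let $1<p<\infty$. If $r$ and $t$ are small in terms of $p$, then for all smooth $f$,
$$\|D_tf\|_{L^p(B_{r/2}\times M)}\le C_{p,r}\big(\|\Delta_{\omega_t}f\|_{L^p(B_r\times M)}+\|f\|_{L^p(B_r\times M)}\big).$$
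\end{lemma}

\begin{proof}
We first show that, for $f\in C_c^\infty(\mathbb C^\kappa\times M)$ and $t\le1$,
\begin{equation}\label{model}
\|D_tf\|_p\le C_p(\|L_tf\|_p+\|f\|_p).
\end{equation}
Averaging over $M$ is bounded on $L^p$ and commutes with $L_t$. For $f$ constant along $M$, \eqref{model} is the Calder\'on--Zygmund inequality. So suppose that $f$ has mean zero on each fibre.

The substitution $z=\sqrt t\,z'$ turns $tL_t$ into the Laplacian $\Delta'$ of the fixed cylinder $\mathbb C^\kappa\times M$. On functions with fibre mean zero, $e^{s\Delta'}$ decays exponentially in $L^p$, because $M$ is closed and connected. Hence $\|f\|_p\le C\|\Delta'f\|_p$. Summing the interior $W^{2,p}$ estimate over unit cubes in $z'$, we get
$$\|f\|_{W^{2,p}}\le C\|\Delta'f\|_p=Ct\|L_tf\|_p$$
in the variables $z'$. In these variables, each component of $D_tf$ is a derivative of order at most two multiplied by a factor at most $t^{-1}$. This proves \eqref{model}.

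By \eqref{freeze}, for small $r$ and $t$ we may replace $L_t$ by $\Delta_{\omega_t}$ in \eqref{model} when $f$ is supported in $B_r\times M$. Multiplying a general $f$ by a cutoff function of $z$ creates error terms in $f$, $\partial_\alpha f$ and $t^{-1/2}Z_if$. Interpolation in the base and in the fibre gives, uniformly in $t$,
$$\|\partial_\alpha f\|_p+t^{-1/2}\|Z_if\|_p\le\delta\|D_tf\|_p+C\delta^{-1}\|f\|_p$$
for small $\delta$, on each $B_{r'}\times M$ with $r/2\le r'\le r$. The error terms are therefore absorbed as in the proof of \cite[Theorem 9.11]{GiT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By \eqref{hess}, $\omega_t^\sharp=\hat\omega_t^\sharp+\mathcal AD_t\psi$. By \eqref{C0}, this form and its inverse are uniformly bounded. Taking determinants with respect to $\hat\omega_0^\sharp$, the cscK system becomes
\begin{equation}\label{sys}
\log\det\omega_t^\sharp=G+\mathrm{const},\qquad\tr_{\omega_t^\sharp}\big(\mathcal AD_tG+\chi\big)=\bar c .
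\end{equation}

Call a family of functions \emph{controlled} if, for every $p<\infty$, it is bounded in $L^p(B_r\times M)$ for some $r>0$ and all small $t$. By H\"older's inequality, products of controlled families are controlled. We claim that $W^ID_t\psi$ and $W^ID_tG$ are controlled for every word $W^I$ in the fields $\partial_\alpha,Z_i$.

For $|I|=0$ this follows from Lemma \ref{lem:Lp}, since $\psi$, $G$, $\Delta_{\omega_t}\psi$ and $\Delta_{\omega_t}G$ are bounded. Suppose that it holds for words of length less than $k$, and let $|I|=k\ge1$. Then $W^I\psi$ and $W^IG$ are controlled, because $D_t$ contains all first derivatives. Apply $W^I$ to \eqref{sys} and use \eqref{comm}. We obtain
$$\Delta_{\omega_t}(W^I\psi)=W^IG+\mathcal P_1,\qquad\Delta_{\omega_t}(W^IG)=\mathcal P_2 ,$$
where $\mathcal P_1$ and $\mathcal P_2$ are polynomials with bounded coefficients. The variables of $\mathcal P_1$ are the $W^JD_t\psi$ with $|J|<k$. Those of $\mathcal P_2$ are the $W^JD_t\psi$ with $|J|\le k$ and the $W^JD_tG$ with $|J|<k$.

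Lemma \ref{lem:Lp} and \eqref{comm}, applied to the first equation, show that $W^ID_t\psi$ is controlled for all $|I|=k$. Then $\mathcal P_2$ is controlled, and the second equation gives the same for $W^ID_tG$. This proves the claim. By Sobolev embedding, for each $k$,
\begin{equation}\label{Ck}
\|D_t\psi\|_{C^k}+\|D_tG\|_{C^k}\le C_k\quad\text{near }M,\text{ for small }t.
\end{equation}

It remains to find the rate. Let $h=(\ddbar\psi)^\sharp$. By \eqref{Ck}, the functions $Z_i\psi$ are $O(t)$ in every $C^k$. Hence $h_{\mathcal{HV}}=O(\sqrt t)$.

The $\lambda_i^{-1}$ are the eigenvalues, relative to $\chi$, of the Schur complement of the vertical block of $\omega_t^\sharp$. This complement equals $\chi+h_{\mathcal{HH}}+O(t)$. So Theorem \ref{thm:tech}(iii) gives $\|h_{\mathcal{HH}}\|_{L^1}\le Ct^a$.

On each fibre, taking traces and determinants with respect to $\srf$, we have $\det(1+h_{\mathcal{VV}})=\rho$, and $\tr h_{\mathcal{VV}}$ has mean zero. Also $c|h_{\mathcal{VV}}|^2\le\tr h_{\mathcal{VV}}-\log\rho$. Therefore $\|h_{\mathcal{VV}}\|^2_{L^2}\le C\|\rho-1\|_{L^1}\le Ct^a$.

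Finally, $G$ and $\Delta_{\omega_t}G=\bar c-\sum\lambda_i$ are bounded near $M$, and are $O(t^a)$ in $L^1$. Lemma \ref{lem:Lp} gives $\|D_tG\|_{L^2}\le Ct^{a/2}$.

Interpolating these estimates with \eqref{Ck}, we find that $h$ and $D_tG$ are $O(t^{a'})$ in every $C^k$ near $M$, with $a'>0$ independent of $k$, $y_0$ and $\gamma$. The bound on $h$ controls the first two terms in Theorem \ref{thm:smooth}. Since $\ric(\omega_t)+\chi=-\ddbar G$, the bound on $D_tG$ controls the third. Covering $\overline U$ by finitely many such neighbourhoods finishes the proof.
\end{proof}

\section{Classes that are not admissible}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Ross \cite{Ro} found a smooth curve $\Sigma$ of genus $g\ge2$ such that some K\"ahler class on $S=\Sigma\times\Sigma$ contains no cscK metric. Let $A=\mathbb C^{2g}/\Lambda$ be an abelian variety with linear coordinates $z_j$, and let $X=S\times A$. Then $K_X$ is semiample, $Y=S$, and $\omega_{\can}$ is the K\"ahler--Einstein metric of $S$.

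By the K\"unneth formula, the wedge product maps the Hermitian elements of $H^{1,0}(S)\otimes\overline{H^{1,0}(S)}$ onto $H^{1,1}(S,\mathbb R)$. The canonical class $K$ is the image of a positive definite element, and a linear surjection is open. So for any K\"ahler form $\omega_S$ on $S$ and all small $c>0$, there are holomorphic $1$-forms $\xi_1,\dots,\xi_{2g}$ on $S$ with
$$K=c[\omega_S]+\sum_j[\,i\,\xi_j\wedge\bar\xi_j\,].$$
For $s>0$ define
$$\tilde\omega_s=c\,\omega_S+\sum_ji\,(\xi_j+s\,dz_j)\wedge\overline{(\xi_j+s\,dz_j)} .$$
These are K\"ahler forms on $X$, and $[\tilde\omega_s]\to K$ as $s\to0$. Locally $\xi_j=df_j$ with $f_j$ holomorphic. In the fibre coordinates $f_j+sz_j$, the metric $\tilde\omega_s$ is the product of $c\,\omega_S$ and a flat metric.

Suppose that $[\tilde\omega_s]$ contains a cscK metric $\omega$. As in the proof of Theorem \ref{thm:tech}, $\omega$ is invariant under $\mathrm{Aut}_0(X)$, and in particular under translations of $A$. So is $\tilde\omega_s$. Hence $\omega=\tilde\omega_s+\ddbar u$ with $u$ a function on $S$. Then $\omega$ is locally the product of $c\,\omega_S+\ddbar u$ and a flat metric, so $c\,\omega_S+\ddbar u$ is cscK. Taking $\omega_S$ in Ross's class, we get a contradiction. This proves (1).

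For (2), take $\omega_S=\omega_{\can}$. Then $\tilde\omega_s$ is itself cscK. The map $\pi:(X,\tilde\omega_s)\to(S,c\,\omega_{\can})$ is a Riemannian submersion whose fibres have diameter $O(s)$. So the Gromov--Hausdorff limit is $(Y,\sqrt c\,d_{\can})$.
\end{proof}

\end{document}
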